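# A contraction-mapping proof of almost sure local well-posedness for the cubic Schrödinger half-wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camps, Gassot and Ibrahim proved that the cubic Schrödinger half-wave equation on $\mathbb R^2$ is almost surely locally well-posed for randomized data in $\mathcal H^s$, $13/28<s\le 1/2$. Their proof is a paracontrolled induction on frequencies. We prove their theorem by a single deterministic contraction, in a Banach space that contains the random data almost surely. The proof covers the whole subcritical range $1/4<s\le1/2$, which answers a question they raised. A short variant reaches $s>1/12$, below the scaling exponent.

## 1. Introduction

Consider
$$
i\partial_tu+(\partial_x^2-|D_y|)u=\mu|u|^2u,\qquad (x,y)\in\mathbb R^2,\quad \mu\in\mathbb R. \tag{1}
$$
Solutions are understood in the sense of Duhamel's formula. The natural spaces are $\mathcal H^s=L^2_xH^s_y\cap H^{2s}_xL^2_y$, and the scaling exponent is $s=1/4$. We write $\mathcal H^\infty=\bigcap_m\mathcal H^m$.

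Let $P_k=\chi(D_y-k)$ for $k\in\mathbb Z$, where $0\le\chi\le1$, $\operatorname{supp}\chi\subset[-1,1]$ and $\sum_k\chi(\cdot-k)=1$. Let $(g_k)$ be independent standard complex Gaussians on a probability space $(\Omega,\mathbb P)$. For $\phi\in\mathcal H^s$, set
$$
\phi^\omega=\sum_{k\in\mathbb Z}g_k(\omega)P_k\phi,\qquad \phi_n^\omega=\sum_{|k|\le n}g_k(\omega)P_k\phi .
$$

### Known results

Bahri, Ibrahim and Kikuchi [1] proved local well-posedness for $s>1/2$. For $1/4<s<1/2$ the flow map on $\mathcal H^s$ cannot be $C^3$ [5, Appendix A]. For $s<1/4$ there is norm inflation, by work of I. Kato [11]. Kato [12] also obtained local well-posedness in the energy space under the extra assumption $\widehat{u_0}\in L^1$. To our knowledge, the best result for random data is the following, and the original proof is the only one available.

**Theorem A** (Camps–Gassot–Ibrahim [5, Theorem 1.1]). *Let $13/28<s\le1/2$ and $\phi\in\mathcal H^s$. For a suitable $\sigma\in(0,s)$, there are $T_0>0$ and random functions $u_n\in C([-T_0,T_0];\mathcal H^\infty)$ that converge to a limit $u$ in*
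$$
L^2\Big(\Omega;\ C([-T_0,T_0];\mathcal H^s)\cap L^8([-T_0,T_0];L^4_xW^{\sigma,\infty}_y)\Big).
$$
*Almost surely there is $T^\omega>0$ such that all the $u_n$, and $u$, solve (1) on $[-T^\omega,T^\omega]$ with data $\phi_n^\omega$ and $\phi^\omega$ respectively.*

The proof in [5] takes $\sigma\approx0.077$. Since the Picard iterates are no smoother than the data, it follows Bringmann's quasilinear scheme [3]. It uses an adapted linear evolution at each dyadic scale, conditional probabilistic Strichartz estimates, a de Bouard–Debussche truncation, and seventeen paracontrolled trilinear estimates. The authors ask whether one can go down to $s>1/4$.

### Results

Let $X=C_b(\mathbb R;\mathcal H^s)\cap L^8(\mathbb R;L^4_xW_y^{\sigma,\infty})$.

**Theorem 1.** *Let $1/4<s\le1/2$, $0<\sigma<s-1/4$ and $\phi\in\mathcal H^s$. There are a random time $T^\omega\in(0,1]$ and $X$-valued random variables $u$ and $u_n$, $n\geq1$, with the following properties.*

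**(a)** *Almost surely, all the $u_n$, and $u$, solve (1) on $[-T^\omega,T^\omega]$ with data $\phi_n^\omega$ and $\phi^\omega$ respectively. They are the only such solutions in $C_tL^2_{x,y}\cap L^2_tL^\infty_{x,y}$.*

**(b)** *We have $u_n\to u$ in $X$ almost surely, and in $L^\rho(\Omega;X)$ for every $\rho<\infty$.*

**(c)** *Almost surely, $u_n\in C(\mathbb R;L^2_xH^m_y)$ for all $m$. Moreover $u_n\in C(\mathbb R;\mathcal H^m)$ whenever $\phi_n^\omega\in\mathcal H^m$.*

**(d)** *For $0<T\le 1$, we have $\mathbb P(T^\omega<T)\le C\exp\big(-c\,T^{-1/2}\|\phi\|_{\mathcal H^s}^{-2}\big)$.*

*All of this remains true, with the same $T^\omega$ and $u$, if $\phi_n^\omega$ is replaced by $e^{\partial_x^2/n}\phi_n^\omega$. In that case $u_n\in C(\mathbb R;\mathcal H^\infty)$.*

Restriction to $[-T_0,T_0]$ gives Theorem A, for every $T_0$. As in [5], the functions solve a modified equation after time $T^\omega$.

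One clause of Theorem A needs interpretation. The $P_k$ act only on $y$, so $u_n(0)=\phi_n^\omega$ is in general no smoother in $x$ than $\phi$, as the example $\phi=a(x)b(y)$ shows. The clause $u_n\in C_t\mathcal H^\infty$ must therefore refer to smoothness in $y$, to data that are smooth in $x$, or to data regularized in $x$ as well. Theorem 1 covers all three readings.

With a different auxiliary norm, the method also goes below the scaling exponent.

**Theorem 2.** *Let $1/12<s\le1/4$ and $\phi\in\mathcal H^s$. Then (a), (b) and (d) hold with both $X$ and the uniqueness class replaced by*
$$
C_t\mathcal H^s\cap L^{12}_t\big(L^2_yL^3_x\cap L^\infty_yL^3_x\big).
$$

### The idea

Randomization gains integrability in $y$. The one-dimensional half-wave flow preserves this gain, because it only translates the positive and negative frequencies. We therefore solve (1) deterministically in
$$
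E=\mathcal H^s\cap W^{s,4}(\mathbb R_y;L^2_x).
$$
No nonlinear smoothing is needed. The key point is the order of the variables: with $y$ outermost, the Strichartz estimate in $x$ can be applied along each characteristic $y\mp t=\text{const}$ without loss of derivatives. There is no conflict with the failure of $C^3$ dependence on $\mathcal H^s$, since the norm of $E$ is stronger.

The fixed point has the same form as the one used for $s>1/2$ in [1]. The gain of integrability is the standard one for Wiener randomizations [2, 13], following [4]. The closest precedent is the work of Coe and Tolomeo [7], who solve the periodic Szegő equation in an $L^p$-based Besov algebra that carries their Gaussian measure. What is new here is the combination of an $L^p$ theory in $y$ with dispersion in $x$ (Lemma 3), the resulting proof of Theorem A, and the larger ranges of $s$.

## 2. Notation and classical tools

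In a mixed norm the leftmost variable is outermost, so $L^r_yL^q_x=L^r(\mathbb R_y;L^q(\mathbb R_x))$. Minkowski's inequality reads
$$
\|F\|_{L^a_zL^b_w}\le\|F\|_{L^b_wL^a_z}\qquad(a\ge b). \tag{M}
$$
Let $\tau_hf(x,y)=f(x,y-h)$ and $\delta_h=\tau_h-1$. For $0<s<1$ and $r<\infty$, define
$$
\|f\|_{W^{s,r}_yL^q_x}^r=\|f\|_{L^r_yL^q_x}^r+\int_{\mathbb R}\|\delta_hf\|_{L^r_yL^q_x}^r\,\frac{dh}{|h|^{1+rs}} .
$$
The scalar space $W^{s,r}(\mathbb R)$ is defined in the same way. As in [5], $\|a\|_{W^{\sigma,\infty}}=\|\langle D\rangle^\sigma a\|_{L^\infty}$. Put
$$
E^r=\mathcal H^s\cap W^{s,r}_yL^2_x,\qquad E=E^4 .
$$
These are separable Banach spaces continuously embedded in $L^2$, so measurability of $E^r$-valued maps can be checked in $L^2$. Finally, set
$$
S(t)=e^{it(\partial_x^2-|D_y|)},\qquad \mathcal IF(t)=\int_0^tS(t-t')F(t')\,dt',\qquad N(u)=-i\mu|u|^2u .
$$

Besides the inequalities of Bernstein, Gronwall and Doob, we use four textbook facts.

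**(F1) Strichartz estimates on the line** [6, Theorem 2.3.3]. Call $(p,q)$ admissible if $2/p+1/q=1/2$ and $2\le q\le\infty$. Note that then $p\ge4$. The function $v=e^{it\partial_x^2}a+\int_0^te^{i(t-t')\partial_x^2}b(t')\,dt'$ is continuous in $t$ with values in $L^2_x$, and
$$
\|v\|_{L^p_tL^q_x}\lesssim\|a\|_{L^2_x}+\|b\|_{L^{4/3}_tL^1_x}.
$$

**(F2) M. Riesz's theorem.** The projections $\Pi_\pm=\mathbf 1_{\pm D_y>0}$ are bounded on $L^r_yL^q_x$ for $1<q,r<\infty$. See [9, Chapter 5] for $q=2$ and [10, Chapters 4–5] in general.

**(F3) Morrey's embedding** [8, Theorem 8.2]. If $0<s<1$ and $0\le\sigma<s-1/r$, then
$$
W^{s,r}(\mathbb R)\subset C_b^{s-1/r}(\mathbb R)\subset W^{\sigma,\infty}(\mathbb R).
$$

**(F4) The tame product estimate** [14, Lemma A.8]. For $m\ge0$,
$$
\|ab\|_{H^m(\mathbb R)}\lesssim\|a\|_{L^\infty}\|b\|_{H^m}+\|a\|_{H^m}\|b\|_{L^\infty}.
$$

Theorem 1 needs only the case $b=0$ of (F1) and the case $(r,q)=(4,2)$ of (F2).

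## 3. Deterministic well-posedness in $E$

Fix $1/4<s\le1/2$ and $0<\sigma<s-1/4$. We work in the Banach space
$$
Z=C_b(\mathbb R;E)\cap L^4_tL^\infty_{x,y}\cap L^8_tL^4_xW^{\sigma,\infty}_y ,
$$
which embeds continuously in $X$.

**Lemma 3.** *There is a constant $C_0$ such that*
$$
\|Sf+\mathcal IF\|_Z\le C_0\big(\|f\|_E+\|F\|_{L^1_tE}\big).
$$

*Proof.* Since $|\eta|=\pm\eta$ when $\pm\eta>0$, we have
$$
S(t)=\sum_\pm\tau_{\pm t}\,e^{it\partial_x^2}\,\Pi_\pm . \tag{2}
$$
Let $(p,q)$ be admissible. We use translation invariance at each fixed time, then (M) with $p\ge4$, and then (F1) at each fixed $y$:
$$
\|\tau_{\pm t}e^{it\partial_x^2}f\|_{L^p_tL^4_yL^q_x}
=\|e^{it\partial_x^2}f\|_{L^p_tL^4_yL^q_x}
\le\|e^{it\partial_x^2}f\|_{L^4_yL^p_tL^q_x}
\lesssim\|f\|_{L^4_yL^2_x}.
$$
By (2) and (F2), it follows that $\|Sf\|_{L^p_tL^4_yL^q_x}\lesssim\|f\|_{L^4_yL^2_x}$. Apply this also to $\delta_hf$, noting that $\delta_h$ commutes with $S(t)$. Integrating in $h$, and using (M) to exchange $L^p_t$ and $L^4_h$, gives
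$$
\|Sf\|_{L^p_tW^{s,4}_yL^q_x}\lesssim\|f\|_{W^{s,4}_yL^2_x}. \tag{3}
$$

Take first $(p,q)=(\infty,2)$. Since $S(t)$ is an isometry of $\mathcal H^s$, it is uniformly bounded on $E$. The groups $\tau_t$ and $e^{it\partial_x^2}$ are strongly continuous on $L^4_yL^2_x$. By (2) and dominated convergence in $h$, the group $S(t)$ is therefore strongly continuous on $E$.

Next, for $q\ge4$, (F3) at each fixed $x$ and (M) give
$$
\|f\|_{L^q_xL^\infty_y}+\|f\|_{L^q_xW^{\sigma,\infty}_y}\lesssim\|f\|_{L^q_xW^{s,4}_y}\le\|f\|_{W^{s,4}_yL^q_x}.
$$
Combining this with (3) for $(p,q)=(4,\infty)$ and $(8,4)$, we obtain $\|Sf\|_Z\lesssim\|f\|_E$.

The bound on $\mathcal IF$ follows by Minkowski's integral inequality in $t'$. Its continuity in $E$ follows from $\mathcal IF(t)=S(t)\int_0^tS(-t')F(t')\,dt'$. ∎

**Lemma 4.** *Let $G$ be $E$, $L^2_xH^m_y$ or $H^m_xL^2_y$, where $m\ge0$. Then*
$$
\|f_1f_2\|_G\lesssim\|f_1\|_{L^\infty}\|f_2\|_G+\|f_1\|_G\|f_2\|_{L^\infty}. \tag{4}
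$$
*Consequently, for every set of times $J$ of finite measure,*
$$
\|\mathbf 1_J(N(u)-N(v))\|_{L^1_tE}\le C_1|J|^{1/2}\big(\|u\|_Z+\|v\|_Z\big)^2\|u-v\|_Z . \tag{5}
$$

*Proof.* For $L^2_xH^m_y$ and for $H^m_xL^2_y=L^2_yH^m_x$, apply (F4) in one variable and take the $L^2$ norm in the other. This also covers $\mathcal H^s$. For $W^{s,4}_yL^2_x$, use the identity
$$
\delta_h(f_1f_2)=(\tau_hf_1)\,\delta_hf_2+(\delta_hf_1)\,f_2 . \tag{6}
$$
This proves (4).

Applying (4) twice gives
$$
\|f_1\overline{f_2}f_3\|_G\lesssim\sum_j\|f_j\|_G\prod_{l\ne j}\|f_l\|_{L^\infty}.
$$
The difference $N(u)-N(v)$ is a sum of three such products, each with one factor $u-v$. Hölder's inequality in time, with $1=\frac12+\frac14+\frac14$, gives (5). ∎

We now solve (1) with the nonlinearity switched off for $|t|>T$. Define
$$
\Gamma_{T,f}(u)=Sf+\mathcal I\big(\mathbf 1_{[-T,T]}N(u)\big).
$$

**Proposition 5.** *There is $c_0>0$ such that the following holds whenever $TR^4\le c_0$ and $\|f\|_E,\|\tilde f\|_E\le R$.*

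1. *The iterates $\Gamma_{T,f}^j(0)$ converge in $Z$ to a fixed point $\Phi_T(f)$ of $\Gamma_{T,f}$. The map $(T,f)\mapsto\Phi_T(f)$ is a pointwise limit of continuous maps, and*
$$
\|\Phi_T(f)\|_Z\le 2C_0R,\qquad \|\Phi_T(f)-\Phi_T(\tilde f)\|_Z\le2C_0\|f-\tilde f\|_E . \tag{7}
$$
2. *On $[-T,T]$, $\Phi_T(f)$ is the only solution of (1) with datum $f$ in $C_tL^2_{x,y}\cap L^2_tL^\infty_{x,y}$.*
3. *If $f$ also lies in $G=L^2_xH^m_y$ or $G=H^m_xL^2_y$, then $\Phi_T(f)\in C(\mathbb R;G)$.*

*Proof.* 1. Let $B$ be the closed ball of radius $2C_0R$ in $Z$. By Lemma 3 and (5), the Lipschitz constant of $\Gamma_{T,f}$ on $B$ is at most $C_0C_1(2T)^{1/2}(4C_0R)^2$. This is at most $1/2$ if $c_0$ is small. Since $\|\Gamma_{T,f}(0)\|_Z\le C_0R$, the map is a contraction of $B$ into itself. The Lipschitz bound in (7) follows from
$$
\|\Phi_T(f)-\Phi_T(\tilde f)\|_Z\le C_0\|f-\tilde f\|_E+\tfrac12\|\Phi_T(f)-\Phi_T(\tilde f)\|_Z .
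$$
Lemma 3 and (5) also show that $(T,f,u)\mapsto\Gamma_{T,f}(u)$ is continuous. For the dependence on $T$, take $v=0$ and $J=\{T<|t|\le T'\}$. Hence each iterate is continuous in $(T,f)$.

2. Two such solutions satisfy
$$
\|u(t)-v(t)\|_{L^2}\lesssim\Big|\int_0^t\big(\|u\|_{L^\infty}^2+\|v\|_{L^\infty}^2\big)\|u-v\|_{L^2}\,dt'\Big| ,
$$
so they coincide by Gronwall's inequality.

3. Let $u^{(j)}=\Gamma^j_{T,f}(0)\in B$ and $a_j=\sup_te^{-\lambda|t|}\|u^{(j)}(t)\|_G$, so that $a_0=0$. The group $S(t)$ is unitary on $G$, and $\|N(v)\|_G\le C_m\|v\|_{L^\infty}^2\|v\|_G$ by (4). By Cauchy–Schwarz,
$$
\begin{aligned}
a_{j+1}&\le\|f\|_G+C_ma_j\sup_t\int_{\mathbb R} e^{-\lambda|t-t'|}\|u^{(j)}(t')\|_{L^\infty}^2\,dt'\\
&\le\|f\|_G+C_m\lambda^{-1/2}(2C_0R)^2a_j .
\end{aligned}
$$
For large $\lambda$, this gives $a_j\le2\|f\|_G$ for all $j$. By Fatou's lemma, $u=\Phi_T(f)$ is bounded in $G$ on $[-T,T]$. Thus $\mathbf 1_{[-T,T]}N(u)\in L^1_tG$, and so $u=\Gamma_{T,f}(u)\in C(\mathbb R;G)$. ∎

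## 4. Random data and the proof of Theorem 1

Randomness is used only to place the data in $E$.

**Lemma 6.** *Let $0<s<1$, $2\le r<\infty$ and $\phi\in\mathcal H^s$. Then $\phi_n^\omega\to\phi^\omega$ in $E^r$ almost surely. Moreover $R^\omega=\sup_n\|\phi_n^\omega\|_{E^r}$ satisfies*
$$
\|R^\omega\|_{L^\rho(\Omega)}\le C\sqrt\rho\,\|\phi\|_{\mathcal H^s}\qquad(r\le\rho<\infty), \tag{8}
$$
*with $C$ independent of $\rho$.*

*Proof.* If the $y$-frequencies of $f$ lie in an interval of length $2$, then (M) and Bernstein's inequality give
$$
\|f\|_{L^r_yL^2_x}\le\|f\|_{L^2_xL^r_y}\lesssim\|f\|_{L^2}.
$$
This applies to $P_k\phi$ and to $\delta_hP_k\phi$. By Plancherel's theorem,
$$
\|\delta_hP_k\phi\|_{L^2}\lesssim\min(1,|h|\langle k\rangle)\,\|P_k\phi\|_{L^2}.
$$
Since $\int\min(1,|h|\langle k\rangle)^r|h|^{-1-rs}\,dh=C\langle k\rangle^{rs}$, we obtain, uniformly in $k$,
$$
\|P_k\phi\|_{E^r}\lesssim\|P_k\phi\|_{\mathcal H^s}. \tag{9}
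$$

Let $L$ be a mixed Lebesgue space with all exponents in $[2,\rho]$. A finite sum $\sum g_kc_k$ with $c_k\in\mathbb C$ is Gaussian, so its $L^\rho(\Omega)$ norm is at most $C\sqrt\rho\,(\sum|c_k|^2)^{1/2}$. Using (M) before and after this bound, we get for finite sums
$$
\Big\|\sum g_kF_k\Big\|_{L^\rho(\Omega;L)}\lesssim\sqrt\rho\,\Big\|\Big(\sum|F_k|^2\Big)^{1/2}\Big\|_L\le\sqrt\rho\,\Big(\sum\|F_k\|_L^2\Big)^{1/2}. \tag{10}
$$
The norm of $f$ in $E^r$ is equivalent to
$$
\|(\langle D_x\rangle^{2s}+\langle D_y\rangle^s)f\|_{L^2}+\|f\|_{L^r_yL^2_x}+\big\||h|^{-s-1/r}\delta_hf\big\|_{L^r_hL^r_yL^2_x}.
$$
Each term is a norm of this kind applied to a linear image of $f$. So the inequality between the two ends of (10) also holds with $E^r$ in place of $L$.

Set $\phi_{-1}^\omega=0$ and fix $l\ge-1$. The sequence $(\|\phi_n^\omega-\phi_l^\omega\|_{E^r})_{n\ge l}$ is a nonnegative submartingale, since the increments of $\phi_n^\omega$ are independent and centered. Doob's inequality, (10) and (9) give
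$$
\Big\|\sup_{n\ge l}\|\phi_n^\omega-\phi_l^\omega\|_{E^r}\Big\|_{L^\rho(\Omega)}\lesssim\sqrt\rho\,\Big(\sum_{|k|>l}\|P_k\phi\|_{\mathcal H^s}^2\Big)^{1/2}.
$$
Since $\sum_k\|P_k\phi\|^2_{\mathcal H^s}\lesssim\|\phi\|_{\mathcal H^s}^2$, the case $l=-1$ gives (8).

As $l\to\infty$, the right side tends to zero. Hence the nonincreasing sequence $\sup_{n,n'\ge l}\|\phi_n^\omega-\phi_{n'}^\omega\|_{E^r}$ tends to zero almost surely. Thus $(\phi_n^\omega)$ converges almost surely in $E^r$, and its limit is $\phi^\omega$. ∎

**Proof of Theorem 1.** Apply Lemma 6 with $r=4$, and discard the exceptional null set. Define
$$
T^\omega=\min\big(1,c_0(R^\omega)^{-4}\big),\qquad u_n=\Phi_{T^\omega}(\phi_n^\omega),\qquad u=\Phi_{T^\omega}(\phi^\omega).
$$
All these data have norm at most $R^\omega$ in $E$, so Proposition 5 applies. By its first part, $u_n$ and $u$ are strongly measurable with values in $Z\subset X$. They lie in every $L^\rho(\Omega;Z)$, $\rho<\infty$, by (7) and (8). The second and third parts of the proposition give (a) and (c).

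By (7), with a deterministic implicit constant,
$$
\|u_n-u\|_X\lesssim\|\phi_n^\omega-\phi^\omega\|_E .
$$
The right side tends to zero almost surely and is at most $2R^\omega$. Dominated convergence and (8) give (b).

Let $A=C\|\phi\|_{\mathcal H^s}$, with $C$ as in (8). Markov's inequality with $\rho=(\lambda/eA)^2$ gives
$$
\mathbb P(R^\omega>\lambda)\le e^4\exp\big(-(\lambda/eA)^2\big),
$$
the bound being trivial when $\rho<4$. Taking $\lambda=(c_0/T)^{1/4}$ gives (d).

Finally, the operators $Q_n=e^{\partial_x^2/n}$ are contractions of $L^2_x$ that converge strongly to the identity. They commute with $\delta_h$ and with Fourier multipliers. Hence they are contractions of $E$, and they converge strongly to the identity on $E$ by dominated convergence. Therefore $\|Q_n\phi_n^\omega\|_E\le R^\omega$ and $Q_n\phi_n^\omega\to\phi^\omega$ in $E$ almost surely. The argument above thus applies unchanged to the data $Q_n\phi_n^\omega$, which belong to $\mathcal H^\infty$. ∎

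## 5. Below scaling: proof of Theorem 2

This section is not needed for Theorem 1. We raise the exponent in $y$ from $4$ to $12$ and use the admissible pair $(12,3)$.

Let $1/12<s\le1/4$ and $\delta_h^xf(x,y)=f(x-h,y)-f(x,y)$. For $q=1,2,3$, define
$$
\|f\|_{Y_q}=\|f\|_{W^{s,12}_yL^q_x}+\|f\|_{W^{s,2}_yL^q_x}+\Big(\int_{\mathbb R}\|\delta_h^xf\|_{L^2_yL^q_x}^2\frac{dh}{|h|^{1+4s}}\Big)^{1/2}.
$$
Since $2s<1$, Plancherel's theorem gives $Y_2=E^{12}$ with equivalent norms. Let
$$
Z'=C_b(\mathbb R;Y_2)\cap L^{12}_tY_3 .
$$

**Linear estimate.** By (2),
$$
Sf+\mathcal IF=\sum_\pm\Pi_\pm\tau_{\pm t}v_\pm,\qquad v_\pm(t)=e^{it\partial_x^2}f+\int_0^te^{i(t-t')\partial_x^2}\tau_{\mp t'}F(t')\,dt'.
$$
Let $r\in\{2,12\}$ and $(p,q)\in\{(\infty,2),(12,3)\}$, so that $4/3\le r\le p$. By (F2), translation invariance, (M), and (F1) at each fixed $y$,
$$
\begin{aligned}
\|Sf+\mathcal IF\|_{L^p_tL^r_yL^q_x}
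&\lesssim\sum_\pm\|v_\pm\|_{L^r_yL^p_tL^q_x}\\
&\lesssim\|f\|_{L^r_yL^2_x}+\sum_\pm\|\tau_{\mp t}F\|_{L^r_yL^{4/3}_tL^1_x}\\
&\lesssim\|f\|_{L^r_yL^2_x}+\|F\|_{L^{4/3}_tL^r_yL^1_x}.
\end{aligned}\tag{11}
$$
The last step uses (M) and translation invariance again.

Apply (11) also to the differences $\delta_h$ and $\delta^x_h$ of $(f,F)$, and take the weighted $L^r_h$ norms. Since $4/3\le r\le p$, (M) can be used on both sides. This yields
$$
\|Sf+\mathcal IF\|_{Z'}\lesssim\|f\|_{Y_2}+\|F\|_{L^{4/3}_tY_1}. \tag{12}
$$
For continuity in time, note that $v_\pm(\cdot,\cdot,y)\in C_tL^2_x$ for almost every $y$, by (F1). The $L^r_yL^\infty_tL^2_x$ bounds on $v_\pm$ and its differences then give $v_\pm\in C_tY_2$ by dominated convergence. Finally, $\tau_t$ is a strongly continuous group of isometries of $Y_2$, and $\Pi_\pm$ are bounded on $Y_2$.

**Nonlinear estimate.** Apply (F3) with $r=12$ to the scalar function $y\mapsto\|f(\cdot,y)\|_{L^3_x}$, whose differences are bounded by $\|\delta_hf(\cdot,y)\|_{L^3_x}$. Since $s>1/12$, we get
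$$
\|f\|_{L^\infty_yL^3_x}\lesssim\|f\|_{Y_3}. \tag{13}
$$
Hölder's inequality gives
$$
\|f_1f_2f_3\|_{L^r_yL^1_x}\le\|f_1\|_{L^r_yL^3_x}\|f_2\|_{L^\infty_yL^3_x}\|f_3\|_{L^\infty_yL^3_x}. \tag{14}
$$
Combining (13), (14) and the identity (6), for both $\delta_h$ and $\delta_h^x$, we obtain $\|f_1\overline{f_2}f_3\|_{Y_1}\lesssim\prod_j\|f_j\|_{Y_3}$. Since $\frac34=\frac12+\frac3{12}$, it follows that
$$
\|\mathbf 1_J(N(u)-N(v))\|_{L^{4/3}_tY_1}\lesssim|J|^{1/2}\big(\|u\|_{Z'}+\|v\|_{Z'}\big)^2\|u-v\|_{Z'}. \tag{15}
$$

**Conclusion.** With (12) and (15) in place of Lemma 3 and (5), the proof of the first part of Proposition 5 applies word for word to $(E^{12},Z')$ in place of $(E,Z)$. By (13), $Z'$ embeds in the space of Theorem 2. Lemma 6 with $r=12$ now gives existence, (b) and (d), exactly as in Section 4.

For uniqueness, let $u$ and $v$ be two solutions in the stated class. By (14), their nonlinearities lie in $L^4_tL^2_yL^1_x\subset L^4_tH^{-1}(\mathbb R^2)$, so Duhamel's formula is meaningful. Suppose they agree at an endpoint of an interval $J$. Then (11) and (14) with $r=2$ give, with all time norms taken over $J$,
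$$
\|u-v\|_{L^{12}_tL^2_yL^3_x}\lesssim|J|^{1/2}\big(\|u\|_{L^{12}_tL^\infty_yL^3_x}+\|v\|_{L^{12}_tL^\infty_yL^3_x}\big)^2\|u-v\|_{L^{12}_tL^2_yL^3_x}.
$$
Hence $u=v$ on $J$ if $|J|$ is small in terms of the norms of $u$ and $v$ on $[-T^\omega,T^\omega]$. Finitely many such steps cover this interval. ∎

## References

1. Y. Bahri, S. Ibrahim, H. Kikuchi, *Remarks on solitary waves and Cauchy problem for half-wave-Schrödinger equations*, Commun. Contemp. Math. 23 (2021); arXiv:1810.01385.
2. Á. Bényi, T. Oh, O. Pocovnicu, *Wiener randomization on unbounded domains and an application to almost sure well-posedness of NLS*, in Excursions in Harmonic Analysis, Vol. 4, Birkhäuser, 2015.
3. B. Bringmann, *Almost sure local well-posedness for a derivative nonlinear wave equation*, Int. Math. Res. Not. (2021); arXiv:1809.00220.
4. N. Burq, N. Tzvetkov, *Random data Cauchy theory for supercritical wave equations I: local theory*, Invent. Math. 173 (2008), 449–475.
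5. N. Camps, L. Gassot, S. Ibrahim, *Refined probabilistic local well-posedness for a cubic Schrödinger half-wave equation*, arXiv:2209.14116.
6. T. Cazenave, *Semilinear Schrödinger Equations*, Courant Lecture Notes 10, AMS, 2003.
7. J. Coe, L. Tolomeo, *Sharp quasi-invariance threshold for the cubic Szegő equation*, arXiv:2404.14950.
8. E. Di Nezza, G. Palatucci, E. Valdinoci, *Hitchhiker's guide to the fractional Sobolev spaces*, Bull. Sci. Math. 136 (2012), 521–573.
9. L. Grafakos, *Classical Fourier Analysis*, 3rd ed., Springer, 2014.
10. T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces, Vol. I*, Springer, 2016.
11. I. Kato, *Ill-posedness for the half wave Schrödinger equation*, preprint, 2021.
12. I. Kato, *A remark on the half wave Schrödinger equation in the energy space*, arXiv:2203.00425.
13. J. Lührmann, D. Mendelson, *Random data Cauchy theory for nonlinear wave equations of power-type on $\mathbb R^3$*, Comm. Partial Differential Equations 39 (2014), 2262–2283.
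14. T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis*, CBMS 106, AMS, 2006.
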